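# A sharp Fourier characterization of Nevanlinna measures for every convex cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nedic and Saksman characterized the Nevanlinna measures of the poly-upper half-plane, among Poisson-summable measures, by the support of their Fourier transform. We prove a Fourier characterization for the tube over any proper convex cone, under growth hypotheses with optimal exponents. For the poly-upper half-plane it strengthens their theorem: the growth of a tempered measure only has to be tested near the two-dimensional coordinate planes, against a smaller weight. We also determine the slowest possible growth of a Nevanlinna measure. This proves a conjecture of Nedic and Saksman and answers their accompanying question in the negative.

## 1. Introduction

Let $n\ge2$, and let $\Gamma\subset\mathbb R^n$ be a nonempty open convex cone whose closure contains no line. Put
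$$T_\Gamma=\mathbb R^n+i\Gamma,\qquad K=\{\xi:\ \xi\cdot y\ge0\text{ for all }y\in\Gamma\}.$$
We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $B_R=\{|x|<R\}$ and $\operatorname{spec}u=\operatorname{supp}\hat u$. The distances from $x$ to a subspace $L$ and to the line $\mathbb Rv$ are denoted by $d_L$ and $d_v$.

A *Herglotz function* is a holomorphic function $q$ on $T_\Gamma$ with $\operatorname{Im}q\ge0$. We use the following theorem of Vladimirov [V1, V3]. Every Herglotz function has the form
$$q(z)=(2\pi)^{-n}\langle\hat f,e^{iz\cdot\xi}\rangle,\qquad f\in\mathcal S'(\mathbb R^n),\quad\operatorname{spec}f\subset K,\tag{1}$$
and $q(\cdot+i\varepsilon e)\to f$ in $\mathcal S'$ as $\varepsilon\downarrow0$, for each $e\in\Gamma$.

We call the positive tempered measure $\mu=\operatorname{Im}f$ a *$\Gamma$-Nevanlinna measure*. For $\Gamma=(0,\infty)^n$ these are the usual Nevanlinna measures, by Stieltjes inversion [LN]. By (1), every $\Gamma$-Nevanlinna measure satisfies
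$$\operatorname{spec}\mu\subset K\cup(-K).\tag{F}$$

### Previous results

For $\Gamma=(0,\infty)^n$, every Nevanlinna measure is Poisson-summable [LN]:
$$\int\prod_{j=1}^n\langle x_j\rangle^{-2}\,d\mu<\infty.\tag{2}$$
Nedic and Saksman [NS, Theorem 3.2] proved that a positive measure satisfying (2) is a Nevanlinna measure if and only if (F) holds.

They also proved that $\limsup_{R\to\infty}R^{-1}\mu((-R,R)^n)>0$ for nonzero Nevanlinna measures. They conjectured that $R^{-1}$ can be replaced by $R^{1-n}$, and asked whether the limit then always exists in $(0,\infty]$ [NS, Proposition 5.3 and Remark 5.4].

For other cones, Vladimirov [V1, V3] described Herglotz functions through the distribution $\hat f$. For the future tube he obtained integral representations, under conditions on the growth indicatrix [V2].

Calzi [C] studied symmetric Siegel domains. He showed that on irreducible tubes of rank two the Poisson integral of a boundary measure need not be pluriharmonic, and that the Fourier condition does not characterize the measures with pluriharmonic Poisson integral. I know of no earlier characterization of the boundary measures for a general cone in terms of $\mu$ alone.

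### New results

Let $E$ be any set of unit vectors in $\overline\Gamma$ such that every point of $\Gamma$ is a nonnegative linear combination of elements of $E$. For example, $E$ may consist of the unit vectors on the extreme rays.

**Theorem 1.** For a positive tempered measure $\mu$ on $\mathbb R^n$, the following are equivalent.

**(a)** $\mu$ is a $\Gamma$-Nevanlinna measure.

**(b)** (F) holds, and
$$\sup_{v\in E}\int\langle x\rangle^{-2}\langle d_v\rangle^{-n-1}\,d\mu<\infty.$$

**(c)** (F) holds,
$$\sup_{v\in E}\int_{d_v\le1}\langle x\rangle^{-2}\,d\mu<\infty,\tag{U}$$
and for all distinct $v,w\in E$ and all $r>0$,
$$\int_{d_{\operatorname{span}(v,w)}\le r}\langle x\rangle^{-2}\langle d_v\rangle^{-3}\,d\mu<\infty.\tag{P}$$

If $E$ is finite, (U) follows from (P). Taking $E$ to be the standard basis gives the sufficiency part of the next statement. Its necessity part follows from (2).

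**Corollary 2.** A positive tempered measure is a Nevanlinna measure of the poly-upper half-plane if and only if $\operatorname{spec}\mu\subset[0,\infty)^n\cup(-\infty,0]^n$ and
$$\int_{\{|x_l|\le r\text{ for all }l\ne j,k\}}\langle x_j\rangle^{-2}\langle x_k\rangle^{-3}\,d\mu<\infty\qquad(j\ne k,\ r>0).$$

This contains the theorem of Nedic and Saksman, and their hypothesis (2) becomes a conclusion.

**Proposition 3 (sharpness).**

1. For every $\Gamma$, $E$ and $\varepsilon>0$, conditions (b) and (c) cease to be sufficient if $\langle x\rangle^{-2}$ is replaced throughout by $\langle x\rangle^{-2-\varepsilon}$. The same happens if the exponent $n+1$ in (b), or $3$ in (P), is increased by $\varepsilon$.
2. If $\Gamma$ is not polyhedral, then (U) cannot be omitted from (c).
3. For the Lorentz cone in dimension $n\ge4$, (F) together with finiteness of the Poisson–Szegő integral does not imply (a). Thus the literal analogue of the Nedic–Saksman theorem is false there.

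**Theorem 4 (minimal growth).** Let $\mu\ne0$ be a positive tempered measure satisfying (F), for instance a $\Gamma$-Nevanlinna measure. Then
$$\text{(i)}\quad\limsup_{R\to\infty}\frac{\mu(B_R)}{R^{n-1}}>0,\qquad\qquad\text{(ii)}\quad\lim_{R\to\infty}\frac{\mu(B_R)}{(R/\log R)^{n-1}}=\infty.$$
Moreover, (ii) is optimal. For every function $h(R)\to\infty$ there is a nonzero $\Gamma$-Nevanlinna measure, with continuous density, such that
$$\text{(iii)}\quad\liminf_{R\to\infty}\frac{\mu(B_R)}{h(R)\,(R/\log R)^{n-1}}=0.$$

Balls may be replaced by cubes. Part (i) proves the conjecture of [NS]. Parts (i) and (iii), with $h=(\log R)^{n-1}$, show that the limit in their question need not exist.

## 2. Preliminaries

A *mollifier* is an even function $\psi\in C_c^\infty(B_1)$ with $\psi\ge0$ and $\int\psi=1$.

Suppose $f\in\mathcal S'$ and $\operatorname{spec}f\subset K$. Fix $\kappa\in\mathcal S(\mathbb R)$ with $\kappa(t)=e^{-t}$ for $t\ge-1$, and put
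$$F(x+iy)=(2\pi)^{-n}\langle\hat f,\ \hat\psi(\xi)e^{ix\cdot\xi}\kappa(y\cdot\xi)\rangle.\tag{3}$$
Then $F$ is smooth on $\mathbb C^n$ and satisfies the Cauchy–Riemann equations on the closed tube $\overline{T_\Gamma}$. Its composition with any holomorphic map into $\overline{T_\Gamma}$ is therefore holomorphic.

We have $|F(z)|\le C_\psi\langle z\rangle^M$, where the integer $M\ge2$ depends only on $f$. On $\mathbb R^n$, $F=f*\psi$. On $T_\Gamma$, $F$ is the convolution in $x$ of $\psi$ with the function $q$ defined by (1). When $\mu=\operatorname{Im}f$, we write $m=\mu*\psi=\operatorname{Im}F|_{\mathbb R^n}$.

**Lemma 5.** If a real tempered distribution $\mu$ satisfies (F), then $\mu=\operatorname{Im}f$ for some $f\in\mathcal S'$ with $\operatorname{spec}f\subset K$.

*Proof.* Choose a real smooth function $\chi$ on $\mathbb R^n\setminus\{0\}$, homogeneous of degree zero, equal to $1$ near $K\setminus\{0\}$ and to $0$ near $-K\setminus\{0\}$. Let $\|\varphi\|_N=\max_{|\alpha|\le N}\sup\langle\xi\rangle^N|\partial^\alpha\varphi|$. For Schwartz functions vanishing near $0$, Taylor's formula gives $\|\chi\varphi\|_N\le C_N\|\varphi\|_N$.

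By Hahn–Banach, $\chi\hat\mu$ extends across $0$ to a tempered distribution $u$, which is supported in $K$. Define $f_0$ by $\hat f_0=2iu$. Away from $0$, the Fourier transform of $\operatorname{Im}f_0$ is $(\chi(\xi)+\chi(-\xi))\hat\mu=\hat\mu$. Hence $\mu-\operatorname{Im}f_0$ is a real polynomial $p$. Take $f=f_0+ip$. ∎

**Lemma 6.** Let $g$ be holomorphic in the upper half-plane and continuous on its closure, with $|g|\le C\langle\zeta\rangle^M$ and $M\ge2$. If $\int|\operatorname{Im}g(t)|\langle t\rangle^{-2}dt<\infty$, then $g=H+P$, where
$$H(\zeta)=\frac1\pi\int\frac{1+t\zeta}{t-\zeta}\,\frac{\operatorname{Im}g(t)}{1+t^2}\,dt$$
and $P$ is a real polynomial of degree at most $M$.

*Proof.* The imaginary part of $P=g-H$ tends to zero on $\mathbb R$. By reflection, $P$ is entire and real on $\mathbb R$, and $|P(\zeta)|\le C\langle\zeta\rangle^{M+1}/|\operatorname{Im}\zeta|$. On $|\zeta|=R$ we have $|\zeta^2-R^2|=2R|\operatorname{Im}\zeta|$. The maximum principle for $(\zeta^2-R^2)P(\zeta)$ gives $|P|\le CR^M$ on $|\zeta|\le R/2$, for $R\ge1$. ∎

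For $R\ge1$ we have $|1+itR|\le R|t-iR|$. By this and dominated convergence,
$$|H(iR)|\le\frac R\pi\int\frac{|\operatorname{Im}g(t)|}{1+t^2}\,dt,\qquad H(iR)=o(R).\tag{4}$$

## 3. Theorem 1: necessity

Assume (a), and let $U=\operatorname{Im}F$. This function is nonnegative on the closed tube. The one-variable Herglotz representation gives, for $z\in\overline{T_\Gamma}$, $u\in\overline\Gamma$ and $R\ge1$,
$$\frac1\pi\int\frac{R\,U(z+tu)}{R^2+t^2}\,dt\le U(z+iRu)\le R\,U(z+iu).\tag{5}$$

Let $L$ be a subspace of dimension $k\ge2$ spanned by vectors of $\overline\Gamma$. Let $\Gamma_L$ be the interior of $L\cap\overline\Gamma$ in $L$, and fix a unit vector $e\in\Gamma_L$. For $a\in L^\perp$, the function $V=U(a+\cdot)$ is nonnegative and pluriharmonic on $L+i\Gamma_L$.

For every unit vector $v\in L\cap\overline\Gamma$ and every $R\ge1$,
$$\begin{aligned}
\int_{y\in L,\ d_v(y)\le R}\frac{m(a+y)}{R^2+|y|^2}\,dy
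&\le CR^{-2}\int_{L\cap B_{2R}}V(y+iRv)\,dy\\
&\le CR^{-1}\int_{L\cap e^\perp\cap B_{2R}}V(y+iRv+iRe)\,dy\\
&\le CR^{k-2}V(iRe)\ \le\ CR^{k-1}V(ie).
\end{aligned}$$
The first two steps use the left inequality of (5), in the directions $v$ and $e$ respectively. The third is Harnack's inequality for $V(R\,\cdot)$, since the points $y/R+iv+ie$ stay in a fixed compact subset of $L+i\Gamma_L$. The last step is the right inequality of (5). The constants do not depend on $a$, $v$ or $R$.

Multiplying by $R^{-k-1}$ and summing over $R=1,2,4,\dots$ gives
$$\int_Lm(a+y)\langle y\rangle^{-2}\langle d_v(y)\rangle^{-k-1}dy\le C\,U(a+ie).$$
Integrate over $|a|\le r+1$. The weights change by bounded factors under translations of length at most $1$, so we may pass from $m$ to $\mu$:
$$\sup_{v\in L\cap\overline\Gamma,\ |v|=1}\ \int_{d_L\le r}\langle x\rangle^{-2}\langle d_v\rangle^{-k-1}\,d\mu<\infty.$$
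Taking $L=\mathbb R^n$ gives (b) and (U). Taking $L=\operatorname{span}(v,w)$ gives (P). ∎

## 4. Theorem 1: sufficiency

Each of (b) and (c) implies (F), (U) and the following property. For any distinct $v,w\in E$ there is a subspace $L$ containing $v$ and $w$, of some dimension $k$, such that
$$\int_{d_L\le r}\langle x\rangle^{-2}\big(\langle d_v\rangle^{-k-1}+\langle d_w\rangle^{-k-1}\big)\,d\mu<\infty\qquad\text{for all }r.\tag{6}$$
We use only these three facts. Note that $E$ spans $\mathbb R^n$, and that any two distinct elements of $E$ are linearly independent. By (6),
$$\int_{d_v\le r}\langle x\rangle^{-2}\,d\mu<\infty\qquad(v\in E,\ r>0).\tag{7}$$

Choose $f$ as in Lemma 5. We shall show that, after a real polynomial is added to $f$, the function (1) is a Herglotz function.

Let $\Lambda_v$ be the half-Laplacian in the direction $v$:
$$\Lambda_v\Phi(x)=\frac1\pi\int_0^\infty\frac{2\Phi(x)-\Phi(x+tv)-\Phi(x-tv)}{t^2}\,dt.$$
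If $\Phi\in C_c^\infty(B_r)$, this vanishes for $d_v>r$ and is bounded by $C_r\|\Phi\|_{C^2}\langle x\rangle^{-2}$, even with absolute values inside the integral. By (7), the formula $\langle\Lambda_v\mu,\Phi\rangle=\int\Lambda_v\Phi\,d\mu$ defines a distribution. By Fubini's theorem, $(\Lambda_v\mu)*\psi=\Lambda_vm$. Define the real distributions
$$\rho_v=\partial_v\operatorname{Re}f+\Lambda_v\mu\qquad(v\in E).$$

### Step 1. Each $\rho_v$ is a polynomial

Fix a mollifier $\psi$, a point $x\in\mathbb R^n$ and $w\in E\setminus\{v\}$. We claim that
$$\int\sup_{|\sigma'-\sigma|\le1}m(x+\sigma'w+tv)\,\frac{dt}{1+t^2}\le C\langle\sigma\rangle^{n+3},\tag{8}$$
with $C$ independent of $\sigma$. The supremum is at most $C\mu(x+\sigma w+tv+B_2)$. A point $y$ of this ball satisfies
$$d_L(y)\le|x|+2,\qquad\langle d_v(y)\rangle\le C\langle\sigma\rangle,\qquad\langle y\rangle\le C\langle\sigma\rangle\langle t\rangle.$$
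A given $y$ lies in the ball only for a set of $t$ of length at most $4$. Thus (8) follows from (6).

Lemma 6 now applies at every $x$ and gives
$$F(x+\zeta v)=H_x(\zeta)+P_x(\zeta),\qquad P_x(\zeta)=\sum_{j=0}^Ma_j(x)\zeta^j,\quad a_j(x)\in\mathbb R.$$
Taking imaginary parts, we obtain for $s>0$
$$\operatorname{Im}F(x+(t+is)v)=\frac1\pi\int\frac{s\,m(x+(t+\tau)v)}{s^2+\tau^2}\,d\tau+\operatorname{Im}P_x(t+is).\tag{9}$$
Differentiation at $s=0^+$ yields
$$(\rho_v*\psi)(x+tv)=P_x'(t).\tag{10}$$
In particular, $\rho_v*\psi=a_1$ and $\partial_v^M(\rho_v*\psi)=0$.

Put $d=\max(M,n+3)$. By (8) and interpolation at $\zeta=i,2i,\dots,(M+1)i$, the functions $\sigma\mapsto a_j(x+\sigma w)$ are continuous and $O(\langle\sigma\rangle^d)$. For $j\ge1$, (4) and (8) give
$$a_j(x+\sigma w)=\lim_{R\to\infty}(iR)^{-j}\Big(F(x+\sigma w+iRv)-\sum_{l>j}a_l(x+\sigma w)(iR)^l\Big).$$
The convergence is dominated by $C\langle\sigma\rangle^d$, so it holds in $\mathcal S'(\mathbb R)$.

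The function $\sigma\mapsto F(x+\sigma w+iRv)$ extends holomorphically to the upper half-plane with polynomial growth. Its spectrum therefore lies in $[0,\infty)$. By downward induction on $j$, the same holds for $\sigma\mapsto a_j(x+\sigma w)$ when $j\ge1$. These functions are real, so their spectra are symmetric and hence contained in $\{0\}$. They are thus polynomials of degree at most $d$.

We have shown that $\partial_w^{d+1}(\rho_v*\psi)=0$ for every $w\in E$, including $w=v$, with $d$ independent of $\psi$. Hence $\partial_w^{d+1}\rho_v=0$ for every $w\in E$. Since $E$ spans $\mathbb R^n$, $\rho_v$ is a polynomial.

### Step 2. $\partial_w\rho_v=\partial_v\rho_w$ for all $v,w\in E$

Let $v\ne w$. The polynomial $\omega=\partial_w\rho_v-\partial_v\rho_w$ satisfies
$$\int\omega\Phi\,dx=\int(\Lambda_w\partial_v\Phi-\Lambda_v\partial_w\Phi)\,d\mu\qquad(\Phi\in C_c^\infty).\tag{11}$$

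*We first show, by scaling, that $\omega$ is constant along the subspace $L$ of (6).* Write $x=y+a$ with $y\in L$ and $a\in L^\perp$. Put $\Phi_R(y+a)=\Phi(y/R+a)$ for $R\ge1$. Then
$$|\Lambda_v\partial_w\Phi_R|\le C(R+|x|)^{-2}\,\mathbf 1_{\{d_v\le CR,\ d_L\le C\}}.$$
Hence $R^{-k-1}\Lambda_v\partial_w\Phi_R$ tends to zero pointwise and is dominated by $C\langle x\rangle^{-2}\langle d_v\rangle^{-k-1}\mathbf 1_{\{d_L\le C\}}$. The same holds with $v$ and $w$ interchanged. By (6) and (11),
$$\int\omega(Ry+a)\Phi(y+a)\,dx=R^{-k}\int\omega\Phi_R\,dx=o(R).$$
The left side is a polynomial in $R$, so it is constant. Since $\Phi$ is arbitrary, $\omega$ does not depend on $y$.

*We now use positivity to show that $\omega=0$.* Choose linear coordinates $(s,x')$ in which $\partial_v=\partial_s$ and $w$ lies in $\{s=0\}$. Then $\omega=\omega(x')$, and $d_v$ is comparable to $|x'|$.

Take $0\le\chi\in C_c^\infty(\mathbb R^{n-1})$ and a sign $\epsilon=\pm1$. Choose $0\le\eta\in C_c^\infty(\mathbb R)$ with $\int\eta=1$ and $\int s\eta(s)\,ds=\epsilon$. Define $\varphi_R\in C_c^\infty(\mathbb R)$ by
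$$\varphi_R'(s)=R^{-1}\eta(s/R)-\eta(s).$$
Then $\int\varphi_R=-\epsilon(R-1)$. Apply (11) to $\varphi_R(s)\chi(x')$. With $J>0$ the Jacobian of the coordinates, we get
$$\begin{aligned}
-\epsilon(R-1)J\int\omega\chi\,dx'={}&\int R^{-1}\eta(s/R)\,\Lambda_w\chi\,d\mu\\
&-\int\eta(s)\,\Lambda_w\chi\,d\mu-\int(\Lambda_v\varphi_R)\,\partial_w\chi\,d\mu.
\end{aligned}\tag{12}$$

The function $\Lambda_w\chi$ is bounded, and it is nonpositive outside $\operatorname{supp}\chi$. Since $\mu\ge0$, the first integral on the right is at most
$$CR^{-1}\mu\{|s|\le CR,\ x'\in\operatorname{supp}\chi\}.$$
This is $o(R)$, by (7) and dominated convergence.

The second integral is finite and independent of $R$.

For the third integral, note that $\Lambda_v\varphi_R=R^{-1}\tilde\eta(s/R)-\tilde\eta(s)$, where $\tilde\eta$ is the Hilbert transform of $\eta$. The function $\tilde\eta$ is bounded and equals $1/(\pi s)+O(s^{-2})$ at infinity. Treating $|s|\le R$ and $|s|>R$ separately gives
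$$R^{-1}|\Lambda_v\varphi_R(s)|\le\frac{C}{\langle s\rangle(R+|s|)}.$$
So the third integral is $o(R)$, again by (7) and dominated convergence.

Dividing (12) by $R$ and letting $R\to\infty$ gives $\epsilon\int\omega\chi\,dx'\ge0$. This holds for both signs and all $\chi\ge0$, so $\omega=0$.

### Step 3. The polynomial correction

Choose a basis $v_1,\dots,v_n$ from $E$. By Steps 1 and 2, there is a real polynomial $p$ with $\partial_{v_j}p=\rho_{v_j}$ for all $j$. Replace $f$ by $f-p$. This preserves both $\operatorname{Im}f=\mu$ and $\operatorname{spec}f\subset K$.

Now $\rho_{v_j}=0$, so $\partial_{v_j}\rho_v=\partial_v\rho_{v_j}=0$ for every $v\in E$. Thus $\rho_v$ is a constant $b_v$. By (9) and (10), for every mollifier,
$$\operatorname{Im}F(x+isv)=\frac1\pi\int\frac{s\,m(x+\tau v)}{s^2+\tau^2}\,d\tau+b_vs.\tag{13}$$

Fix one mollifier, and take $x=0$ and $s=1$. The left side is bounded uniformly in $v\in E$, and by (U) so is the integral. Hence the numbers $b_v$ are bounded.

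Since $K$ has interior points, there is $a\in K$ with $a\cdot v+b_v\ge0$ for all $v\in E$. Adding $a\cdot x$ to $f$ replaces $b_v$ by $b_v+a\cdot v$. After this change, (13) shows that for every mollifier
$$\operatorname{Im}F\ge0\quad\text{on }\ \mathbb R^n+i[0,\infty)v,\qquad v\in E.\tag{14}$$

### Step 4. Positivity in the whole tube

We use the analytic discs familiar from proofs of Bochner-type tube theorems. Let $z=x+i\sum_{j=1}^ly_ju_j\in T_\Gamma$, with $u_j\in E$ and $y_j\ge0$.

Choose nonnegative smooth functions on the unit circle with pairwise disjoint supports and with means $y_1,\dots,y_l$. They are the boundary values of $\operatorname{Im}h_j$, where $h_j$ is holomorphic in the disc, smooth on its closure, and $h_j(0)=iy_j$.

The map $\lambda\mapsto x+\sum_jh_j(\lambda)u_j$ sends the closed disc into $\overline{T_\Gamma}$. It sends the circle into the union of the sets in (14), and it sends $0$ to $z$. The minimum principle gives $\operatorname{Im}F(z)\ge0$.

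Letting $\psi$ tend to the Dirac mass shows that the function (1) is a Herglotz function. Its boundary measure is $\mu$. This proves Theorem 1. ∎

## 5. Proof of Proposition 3

Let $S$ be the set of all unit vectors in $\overline\Gamma$.

**Part 1.** Fix $\xi\in\operatorname{int}K$ and consider
$$\mu_1=|\xi\cdot x|\,dx,\qquad\mu_2=|x|^4\,\delta(\xi\cdot x).$$
Both have spectrum in $\mathbb R\xi$, so both satisfy (F).

The function $\langle x\rangle^{-1-\varepsilon}$ is integrable along lines, uniformly. The transversal weights in (b), (U) and (P) are integrable on $v^\perp$. Hence $\mu_1$ satisfies these conditions with $\langle x\rangle^{-2-\varepsilon}$ in place of $\langle x\rangle^{-2}$. It violates (U), so it is not a $\Gamma$-Nevanlinna measure.

On $\xi^\perp$, the distance $d_v$ is comparable to $|x|$, uniformly in $v\in S$. In particular $\mu_2$ satisfies (U). With the exponent increased by $\varepsilon\ge0$, the integral in (b) converges exactly when $\int_1^\infty t^{-1-\varepsilon}dt$ does, and then uniformly in $v$. The same convergence criterion holds for (P), because $\operatorname{span}(v,w)\cap\xi^\perp$ is a line. So $\mu_2$ satisfies the weakened conditions but is not a $\Gamma$-Nevanlinna measure.

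**Part 2.** By Straszewicz's theorem, the exposed points of a compact convex set are dense in its extreme points. A non-polyhedral cone $\overline\Gamma$ therefore has infinitely many exposed rays. Choose $v_j\in S$ on such rays, with pairwise disjoint open neighbourhoods $O_j\subset S$. Choose $\eta_j\in K$ such that $\eta_j\cdot v$ vanishes on $S$ exactly at $v=v_j$.

Fix $a\in\operatorname{int}K$. Put $\xi_j=\eta_j+\varepsilon_ja$, with $\varepsilon_j>0$ so small that $j\varepsilon_j/(\xi_j\cdot v)\le2^{-j}$ on $S\setminus O_j$. Define
$$\mu=\sum_jj\varepsilon_j\,|x|^2\delta(\xi_j\cdot x),\qquad A(v)=\sum_j\frac{j\varepsilon_j}{\xi_j\cdot v}.$$
Then $A$ is finite everywhere on $S$, while $A(v_j)\ge j/|a|$.

Let $\pi_v$ be the orthogonal projection onto $v^\perp$. For every Borel function $G\ge0$,
$$\int|x|^{-2}G(\pi_vx)\,d\mu=A(v)\int_{v^\perp}G.$$
Hence each individual integral in (b) and (P) is finite. So $\mu$ is tempered, its series converges in $\mathcal S'$, and it satisfies (F) and (P).

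Taking $G$ to be the indicator of $\{1/2\le|\cdot|\le1\}$ shows that (U) fails with $S$ in place of $E$. By Theorem 1 applied to $S$, $\mu$ is not a $\Gamma$-Nevanlinna measure.

**Part 3.** For $\Gamma=\{y_1>|y'|\}$, the Poisson–Szegő kernel at $z\in T_\Gamma$ is
$$c(\operatorname{Im}z)\,\Big|(z_1-x_1)^2-\sum_{j\ge2}(z_j-x_j)^2\Big|^{-n}.$$
On $\{x_1=0\}$ it is at most $C_z\langle x\rangle^{-2n}$. For $n\ge4$ it is therefore integrable against $\mu_2=|x|^4\delta(x_1)$, at every $z$. By Part 1, this measure satisfies (F) but not (a). ∎

## 6. Proof of Theorem 4

### The lower bounds

After a linear change of variables, we may assume that $K\subset\{|\xi_j|\le\xi_n\text{ for }j<n\}$. The function $m=\mu*\psi$ is nonzero, smooth and nonnegative. It satisfies (F), and $m\le C\langle x\rangle^M$ for some $M$. It suffices to prove (i) and (ii) for $W(R)=\int_{B_R}m$. Put
$$I(a)=\int_{\mathbb R}m(a,t)\,dt\in[0,\infty],\qquad a\in\mathbb R^{n-1}.$$

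Fix an even $\beta\in\mathcal S(\mathbb R)$ with $0\le\beta\le1=\beta(0)$ and $\operatorname{spec}\beta\subset[-1,1]$. Let $b(x)=\prod_{j=1}^n\beta(x_j)$. For an integer $p\ge1$, define
$$G_{R,p}(a)=\int m(a,t)\,\beta(t/R)^p\,dt.$$
The spectrum of $\beta(\cdot/R)^p$ lies in $[-p/R,p/R]$. By (F), the spectrum of $G_{R,p}$ therefore lies in $[-p/R,p/R]^{n-1}$.

The Schwartz function
$$\ell(t)=\frac{\sin(3pt/R)}{\pi t}\,\beta(t/R)^p$$
has Fourier transform equal to $1$ on $[-2p/R,2p/R]$, and $|\ell(t)|\le(p/R)\beta(t/R)^p$. Thus $G_{R,p}=G_{R,p}*\ell^{\otimes(n-1)}$.

If $p=p(R)=o(R)$, then $\beta(t/R)^p\to1$ pointwise. Fatou's lemma gives
$$I(a)\le\liminf_{R\to\infty}G_{R,p}(a)\le\liminf_{R\to\infty}\Big(\frac pR\Big)^{n-1}\int m((a,0)+x)\,b(x/R)^p\,dx.\tag{15}$$

**Proof of (i).** Suppose that $W(R)=o(R^{n-1})$, and take $p=1$. A dyadic decomposition and the rapid decay of $b$ show that the right side of (15) vanishes. Then $I\equiv0$, so $m=0$, a contradiction.

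**Proof of (ii).** Suppose first that $I$ is bounded. Then $m$ has mass at most $CR^{n-1}$ in every ball of radius $R$. With $p=1$, the region $|x|>\lambda R$ contributes at most $C/\lambda$ to (15). Choosing $a$ with $I(a)>0$, and then $\lambda$ large, gives $\liminf R^{1-n}W(R)>0$. This implies (ii).

Suppose now that $\sup I=\infty$. Fix $\lambda\ge2$ with $b(x)\le|x|^{-1}$ for $|x|\ge\lambda$, and take $p=\lceil A\log R\rceil$. For large $R$, the integral in (15) over $|x|>\lambda R$ is at most $C_a(\lambda R)^{M+n}\lambda^{-p}$. This tends to zero if $A\log\lambda>M+n$. Consequently
$$I(a)\le C\liminf_{R\to\infty}\Big(\frac{\log R}R\Big)^{n-1}W(R),$$
with $C$ independent of $a$. Taking the supremum over $a$ proves (ii).

### The construction for (iii)

Choose linearly independent unit vectors $\xi_1,\dots,\xi_n\in K$, and use $\xi_j\cdot z$ as coordinates. Then $T_\Gamma\subset(\mathbb C^+)^n$, and the original ball $B_T$ lies in $Q_T=[-T,T]^n$. It therefore suffices to treat the poly-upper half-plane, with cubes in place of balls.

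Let $\mathcal A$ be the class of bounded holomorphic functions $f$ on $(\mathbb C^+)^n$ that are continuous on the closure and satisfy, for some $C_f$,
$$0\le\operatorname{Im}f(x)\le C_f\sum_j\langle x_j\rangle^{-2}\qquad(x\in\mathbb R^n).$$
Such functions are Poisson integrals of their boundary values, so they are Herglotz functions.

**Claim.** For each $f\in\mathcal A$ and all large $T$ there is $f^T\in\mathcal A$ with the following properties. As $T\to\infty$, $f^T\to f$ uniformly on compact subsets of the closed poly-upper half-plane, and
$$\int_{Q_T}\operatorname{Im}f^T\,dx\le C_f'\,(T/\log T)^{n-1}.$$

*Proof.* The principal square root $s(\zeta)=\sqrt{4-\zeta^2}$ is holomorphic on $\mathbb C^+$, extends continuously to the closure, and has $\operatorname{Re}s\ge0$. Hence $|2+s|^2\ge4+|s|^2\ge\max(4,|\zeta|^2)$. For $p\ge1$ put
$$\theta(\zeta)=\frac{\zeta}{2+s(\zeta)},\qquad\chi_p(\zeta)=\Big(\frac4{2+s(\zeta)}\Big)^2\Big(\frac{\sin p\theta(\zeta)}{p\theta(\zeta)}\Big)^2.$$
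Since $|\theta|\le1$, we have $|\chi_p(\zeta)|\le Ce^{2p}\langle\zeta\rangle^{-2}$. On $[-2,2]$ the function $\theta$ is real and $|\theta(t)|\ge|t|/4$. Therefore
$$0\le\chi_p\le4\ \text{ on }[-2,2],\qquad\int_{-2}^2\chi_p\le C/p.\tag{16}$$

Next fix an even smooth function $\gamma\ge0$ that vanishes on $[-1,1]$ and equals $t^{-2}$ for $|t|\ge2$. The function
$$g(\zeta)=\frac1\pi\int\frac{\gamma(t)}{t-\zeta}\,dt$$
is bounded on $\mathbb C^+$ and continuous on the closure. It satisfies $\operatorname{Im}g=\gamma$ on $\mathbb R$ and $|g(\zeta)|\le C|\zeta|$.

Take $p=(\log T)/(4n)$, so that $e^{2pn}=\sqrt T$, and set
$$f^T(z)=f(z)\prod_j\chi_p(z_j/T)+A\sqrt T\sum_jg(z_j/T).$$
On $Q_{2T}$, both terms have nonnegative imaginary part. If $x$ is real and $|x_j|>2T$ for some $j$, the first term has modulus at most $C\|f\|_\infty\sqrt T\,\gamma(x_j/T)$. So with $A=C\|f\|_\infty$ we have $\operatorname{Im}f^T\ge0$ on $\mathbb R^n$. The decay of $\chi_p$ and $\gamma$ gives the required upper bound, and hence $f^T\in\mathcal A$.

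On compact sets, $\chi_p(z_j/T)\to1$ uniformly because $p/T\to0$, and $\sqrt T\,g(z_j/T)\to0$ uniformly. Thus $f^T\to f$.

Finally, the second term is real on $Q_T$. By (16),
$$\int_{Q_T}\operatorname{Im}f^T\le C_f\sum_j\int_{Q_T}\langle x_j\rangle^{-2}\prod_l\chi_p(x_l/T)\,dx\le CC_f\,(T/p)^{n-1}.$$
This proves the claim. ∎

Start with $f_0=-2/(z_1+i)\in\mathcal A$ and $T_0=1$. Inductively put $f_k=(f_{k-1})^{T_k}$. Since $h\to\infty$, the claim lets us choose $T_k\ge2T_{k-1}$ so large that
$$|f_k-f_{k-1}|\le2^{-k}(2T_{k-1})^{-n}\quad\text{whenever }\max_j|z_j|\le T_{k-1},$$
and
$$1+\int_{Q_{T_k}}\operatorname{Im}f_k\le\frac{h(T_k)}k\Big(\frac{T_k}{\log T_k}\Big)^{n-1}.$$

The limit $q=\lim f_k$ is a Herglotz function, continuous up to the boundary. Its Nevanlinna measure is $\mu=\operatorname{Im}q(x)\,dx$. Since $\operatorname{Im}f_0(0)=2$, we have $\operatorname{Im}q(0)\ge1$, so $\mu\ne0$. The two displayed inequalities give
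$$\mu(Q_{T_k})\le\frac{h(T_k)}k\Big(\frac{T_k}{\log T_k}\Big)^{n-1}.$$
This proves (iii). ∎
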